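\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\RE}{Re}

\title{THE VOLUME OF IDEAL SIMPLICES\\ IN HILBERT GEOMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v_n$ be the volume of the regular ideal simplex of $\mathbb H^n$. We show
that in every Hilbert geometry of dimension $n$, the volume of a regular ideal
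simplex times the volume of its dual is at least $v_n^2$, and that equality for
a single simplex forces the domain to be an ellipsoid. In the plane this holds
for every ideal triangle. For several classes of domains, including all smooth
ones, we prove that the domain itself contains a simplex of volume greater than
$v_n$ unless it is an ellipsoid. Finally, we show that the Hilbert measure
dominates the Blaschke measure. Hence, among the convex projective structures on
a closed hyperbolic manifold, the hyperbolic ones alone minimize the Hilbert
volume.
\end{abstract}

\section*{Introduction}

The largest volume $v_n$ of a simplex of $\mathbb H^n$ is attained by the regular
ideal simplices \cite{HM}. For $n=2$ all ideal triangles are regular and
$v_2=\pi$. B.~Colbois, C.~Vernicos and P.~Verovic showed that this number singles
out hyperbolic geometry among Hilbert geometries.

\begin{theo}[\cite{CVV}]\label{cvv}
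A convex domain that is not an ellipsoid has ideal triangles of area greater than
$\pi$ and ideal triangles of area less than $\pi$. Every ideal triangle has area
at least $\pi^3/24$.
\end{theo}

This is a theorem about plane sections, as is most of the later work. The area of
ideal triangles is bounded exactly when the geometry is Gromov hyperbolic
\cite{CVV2}, and the lower bound has been refined in terms of projective
invariants and studied for quadrilaterals \cite{AC,Wo,FM}. In higher dimension,
Tamburelli \cite{Ta} recently proved that the simplices of an irreducible
divisible domain have bounded volume. We know of no sharp comparison with $v_n$
for $n\geq3$, and our aim is to give one. The proof of Theorem~\ref{cvv} uses
three contact points of an extremal ellipse. It does not extend, because the
contact points of an extremal ellipsoid need not span a regular simplex.

Let us fix the vocabulary. A \emph{convex domain} $\C$ is a non-empty bounded
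convex open subset of $\R^n$, with $n\geq2$. If $p+t_+v$ and $p-t_-v$ lie on
$\partial\C$, with $p\in\C$ and $t_\pm>0$, the Hilbert norm of $v$ at $p$ is
$\frac12(t_+^{-1}+t_-^{-1})$. Let $B_\C(p)$ be the unit ball of this norm. Let
$\B$ be the Euclidean open unit ball and $\omega_n$ its volume. As in \cite{CVV},
the \emph{Hilbert measure} $\mu_\C$ is the measure with density
\[
h_\C(p)=\omega_n/\vol B_\C(p).
\]
It is projectively invariant, and $\mu_\B$ is the hyperbolic volume in the Klein
model. Let $\hC=\{t(1,p): t>0,\ p\in\C\}\subset\R^{n+1}$. The linear forms that
are positive on the closure of $\hC$ minus the origin form a cone $\hC^*$, whose
projectivization is the \emph{dual domain} $\C^*$.

An \emph{ideal simplex} $\sigma$ of $\C$ is an open $n$-simplex with vertices on
$\partial\C$. Represent its vertices by vectors $a_0,\dots,a_n\in\partial\hC$.
Choose supporting hyperplanes at the vertices, that is, non-zero forms
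$\ell_i\geq0$ on $\hC$ with $\ell_i(a_i)=0$. If the $\ell_i$ are independent,
they span an ideal simplex $\sigma^*$ of $\C^*$, the \emph{dual} of $\sigma$. We
call $\sigma$, with these hyperplanes, \emph{regular} if the $a_i$ and $\ell_i$
can be scaled so that
\[
\ell_i(a_k)=1\qquad\text{for all }i\neq k .
\]
In an ellipsoid this is the usual notion. An ideal triangle whose open sides lie
in a plane domain $\C$ has the \emph{triple ratio}
\[
e^{\tau}=\frac{\ell_0(a_1)\,\ell_1(a_2)\,\ell_2(a_0)}
{\ell_1(a_0)\,\ell_2(a_1)\,\ell_0(a_2)} .
\]

Our first result is a sharp lower bound, valid in every dimension and for every
domain, whose equality case recognizes hyperbolic space from one simplex and its
dual.

\begin{theo}\label{dual}
Let $\C\subset\R^n$ be a convex domain.
\begin{enumerate}
\item $\C$ has regular ideal simplices, and each of them satisfies
\[
\mu_\C(\sigma)\,\mu_{\C^*}(\sigma^*)\geq v_n^2 .
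\]
Equality holds for one of them if and only if $\C$ is an ellipsoid.
\item If $n=2$, every ideal triangle $T$ whose open sides lie in $\C$ satisfies
\[
\mu_\C(T)\,\mu_{\C^*}(T^*)\geq\pi^2\bigl(1+3\tanh^2(\tau/6)\bigr).
\]
The left-hand side equals $\pi^2$ if and only if $\C$ is an ellipse.
\end{enumerate}
\end{theo}

Let $V(\C)\in\,]0,+\infty]$ be the supremum of the volumes of the ideal simplices
of $\C$. By Theorem~\ref{dual},
\begin{equation}\label{product}
V(\C)\,V(\C^*)>v_n^2\qquad\text{unless $\C$ is an ellipsoid.}
\end{equation}
For $n=2$, Theorem~\ref{cvv} gives $V(\C)>\pi$ with no reference to the dual. We
expect that $V(\C)>v_n$ for every domain other than an ellipsoid. We do not prove
this in full, but we obtain it in the following cases.

\begin{theo}\label{large}
Let $\C\subset\R^n$, $n\geq3$, be a convex domain that is not an ellipsoid. Then
$V(\C)>v_n$ under each of the following hypotheses.
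\begin{enumerate}
\item $n\geq4$ and some projective image of $\C$ lies between $(1-\e_n)\B$ and
$\B$, where $\e_n>0$ depends only on $n$. This is the case as soon as
$\partial\C$ has one point of positive curvature, in particular if it is of class
$C^{1,1}$.
\item $n=3$ and $\partial\C$ is smooth.
\item $\C$ is the universal cover of a closed projective manifold that has
dimension $3$ or is homotopy equivalent to a closed hyperbolic manifold.
\item $\C$ is projectively equivalent to $\C^*$.
\end{enumerate}
\end{theo}

Case (iii) comes from a comparison with the Blaschke metric of $\C$, whose
definition is recalled in Section~\ref{secdiv}.

\begin{theo}\label{volume}
Let $\C\subset\R^n$ be a convex domain.
\begin{enumerate}
\item If $\C$ is not an ellipsoid, the density of its Hilbert measure is greater
than that of its Blaschke measure at every point.
\item Let $M=\C/\Gamma$ be a closed projective manifold, homotopy equivalent to a
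closed hyperbolic manifold $M_0$. Then $\mu_\C(M)\geq\vol(M_0)$, with equality if
and only if $\C$ is an ellipsoid.
\end{enumerate}
\end{theo}

Benoist and Hulin \cite{BH} compared the Hilbert and Blaschke metrics up to a
multiplicative constant, and Tholozan \cite{Th} compared the two distances up to
an additive one. For $n\geq3$, Adeboye, Bray and Constantine \cite{ABC} proved
$\mu_\C(M)\geq D_n\vol(M_0)$ with an unspecified constant $D_n>0$. Part (ii)
gives the optimal constant. Fox \cite[Theorem~9.6]{Fox} has a sharp inequality of
the same kind for a covolume functional attached to the affine sphere. The passage
from the Blaschke volume to the hyperbolic volume is a standard use of
\cite{BCG}, and our contribution here is the pointwise inequality (i). For
surfaces, (ii) replaces by $2\pi|\chi(M)|$ the bound $\pi^3|\chi(M)|/12$ obtained
by summing Theorem~\ref{cvv} over an ideal triangulation.

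Theorem~\ref{dual} is proved in Section~\ref{secdual}, and Theorems~\ref{large}
and~\ref{volume} in Section~\ref{secbounds}. Two computational lemmas are
deferred to the appendix.

\section{Preliminaries}

\subsection{Elementary properties of the Hilbert density}

For $g\in\mathrm{GL}_{n+1}(\R)$ write $g(1,p)=J_g(p)\,(1,g\cdot p)$. The
projective map $p\mapsto g\cdot p$ has Jacobian $|\det g|\,|J_g|^{-n-1}$. Define
$H$ on $\hC$ by $H(t,tp)=t^{-n-1}h_\C(p)$. Since $\mu_\C$ is projectively
invariant, $H$ does not depend on the unimodular coordinates in which $\hC$ is
written as the cone over a convex domain. Let $H^*$ be the corresponding function
on $\hC^*$.

Let $\Delta=\{t_i>0,\ t_0+\dots+t_n=1\}$, with the measure $dt=dt_1\cdots dt_n$.
By the same Jacobian formula, the simplex $\sigma$ spanned by vectors
$a_0,\dots,a_n$ of the closure of $\hC$ has volume
\begin{equation}\label{simplex}
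\mu_\C(\sigma)=|\det(a_0,\dots,a_n)|\int_\Delta H\Bigl(\sum t_ia_i\Bigr)dt .
\end{equation}
Pushing the vertices away from an interior point shows that every simplex
contained in $\C$ lies in an ideal one. So $V(\C)$ bounds the volume of all
simplices of $\C$.

Given $x\in\hC$ and $\xi\in\hC^*$ with $\xi(x)=1$, there are unimodular
coordinates in which $x=(1,0)$ and $\xi$ is the first coordinate. In these
coordinates $\C$ is represented by a convex domain $K=K(x,\xi)$ containing $0$,
and $\C^*$ by the interior of $-K^\circ$, where $K^\circ$ is the polar body.

\begin{prop}\label{point}
With this notation:
\begin{enumerate}
\item $H(x)\geq\omega_n/\vol K$, with equality if $K=-K$.
\item $H(x)H^*(\xi)\geq1$, with equality if and only if $K$ is an ellipsoid
centred at~$0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho$ be the radial function of $K$ and $B=B_K(0)$, so that
$H(x)=\omega_n/\vol B$. The radial function of $B$ at $u$ is the harmonic mean of
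$\rho(u)$ and $\rho(-u)$. Its $n$-th power is at most
$\frac12(\rho(u)^n+\rho(-u)^n)$, which gives (i).

Let $D=\frac12(K-K)$. The radial function of $D$ is at least the arithmetic mean
of $\rho(u)$ and $\rho(-u)$. Hence $B\subset D$, with equality only if $K=-K$.
The Hilbert norm of $-K^\circ$ at $0$ is the even part of the support function of
$K$, which is the support function of $D$. So $H^*(\xi)=\omega_n/\vol D^\circ$,
and
\[
\vol B\,\vol D^\circ\leq\vol D\,\vol D^\circ\leq\omega_n^2 .
\]
The last step is the Blaschke--Santal\'o inequality for the symmetric body $D$,
which is an equality exactly for ellipsoids \cite{Sch}. This proves (ii).
\end{proof}

\subsection{Estimate of the volume by comparison with the ball}

For a simplex $T\subset\B$ and $y\in\overline\B$ put
\[
w_T(y)=\frac1{\omega_n}\int_T\frac{dp}{(1-\langle p,y\rangle)^{n+1}} .
\]

\begin{prop}\label{ball}
If $T\subset\C\subset\B$, then
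$\displaystyle\mu_\C(T)\geq\mu_\B(T)+\int_{\B\setminus\C}w_T(y)\,dy$.
\end{prop}

\begin{proof}
Fix $p\in T$. Take $x=(1,p)$ and $\xi(1,y)=(1-\langle p,y\rangle)/(1-|p|^2)$, so
that $\vol K=\int_\C\xi(1,y)^{-n-1}dy$. For $\C=\B$ the domain $K$ is symmetric.
Since $h_\B(p)=(1-|p|^2)^{-(n+1)/2}$, Proposition~\ref{point}(i) and a change of
scale give
\begin{equation}\label{kernel}
\frac1{\omega_n}\int_{R\B}\frac{dy}{(1-\langle p,y\rangle)^{n+1}}
=\frac{R^n}{(1-R^2|p|^2)^{(n+1)/2}}\qquad(0<R\leq1).
\end{equation}
For general $\C$, let $\alpha=h_\B(p)$ and
$\beta=\omega_n^{-1}\int_{\B\setminus\C}(1-\langle p,y\rangle)^{-n-1}dy$.
Proposition~\ref{point}(i) now reads
$h_\C(p)\geq\alpha^2/(\alpha-\beta)\geq\alpha+\beta$. Integrate over $T$.
\end{proof}

\section{Characterization of hyperbolic geometry by an ideal simplex and its dual}
\label{secdual}

The idea is to parametrize $\sigma$ and $\sigma^*$ by the same copy of $\Delta$
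and to compare their densities point by point. It is in the spirit of Faifman's
work on duality for the Funk volume \cite{Fa}.

\begin{proof}[Proof of Theorem~\ref{dual}]
Take a simplex of largest Euclidean volume in $\overline\C$, and let
$t_0,\dots,t_n$ be its barycentric coordinates. Replacing the $i$-th vertex by a
point $p\in\C$ multiplies the volume by $|t_i(p)|$. So the affine function
$\ell_i=1-t_i$ is non-negative on $\C$. It vanishes at the $i$-th vertex and
equals $1$ at the others. This simplex is therefore ideal and regular.

Now let $\sigma$ be any ideal simplex for which the matrix $A=(\ell_i(a_k))$ is
invertible. By homogeneity, Proposition~\ref{point}(ii) gives
\begin{equation}\label{pointwise}
H\Bigl(\sum t_ia_i\Bigr)H^*\Bigl(\sum t_i\ell_i\Bigr)
\geq\langle At,t\rangle^{-n-1}\qquad(t\in\Delta).
\end{equation}
Since $\det(a_0,\dots,a_n)\det(\ell_0,\dots,\ell_n)=\det A$,
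formula~\eqref{simplex} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{cs}
\mu_\C(\sigma)\,\mu_{\C^*}(\sigma^*)\geq
|\det A|\Bigl(\int_\Delta\langle At,t\rangle^{-(n+1)/2}dt\Bigr)^2 .
\end{equation}

\smallskip\noindent(i) If $\sigma$ is regular, then
$\langle At,t\rangle=q(t):=\sum_{i\neq k}t_it_k$ and $|\det A|=n$. The form $q$
is Lorentzian, and $\Delta$ is a regular ideal simplex of the hyperbolic space
that it defines. The hyperbolic density there is $\sqrt n\,q^{-(n+1)/2}$, so
\[
\sqrt n\int_\Delta q^{-(n+1)/2}dt=v_n .
\]
Thus the right-hand side of~\eqref{cs} is $v_n^2$. If equality holds, then
\eqref{pointwise} is an equality for almost every $t$, and $\C$ is an ellipsoid by
Proposition~\ref{point}(ii). Conversely, in an ellipsoid both $\sigma$ and
$\sigma^*$ have volume $v_n$.

\smallskip\noindent(ii) The six entries $\ell_i(a_k)$, $i\neq k$, are positive,
and the triple ratio is their only invariant under scaling of the rows and
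columns of $A$. We may therefore assume that $\ell_i(a_{i+1})=e^{\tau/6}$ and
$\ell_{i+1}(a_i)=e^{-\tau/6}$, with indices modulo $3$. Then
$\det A=2\cosh(\tau/2)$ and $\langle At,t\rangle=\cosh(\tau/6)\,q(t)$. The
right-hand side of~\eqref{cs} equals
\[
\pi^2\,\frac{\cosh(\tau/2)}{\cosh^3(\tau/6)}
=\pi^2\bigl(1+3\tanh^2(\tau/6)\bigr).
\]
If the product of the areas is $\pi^2$, then $\tau=0$, so $T$ is regular and (i)
applies. The converse is clear.
\end{proof}

Inequality~\eqref{product}, and with it case (iv) of Theorem~\ref{large}, follows
at once.

\section{Lower bounds for the largest volume of an ideal simplex}
\label{secbounds}

\subsection{The case of divisible domains}\label{secdiv}

We use the following classical facts; see the survey \cite{Lo}.
\begin{itemize}
\item There is a unique positive concave function
$U\in C^\infty(\C)\cap C^0(\overline\C)$ with
\[
\det(-D^2U)=U^{-n-2},\qquad U=0\text{ on }\partial\C
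\]
(Cheng--Yau \cite{CY}). The function $N(t,tp)=tU(p)$ on $\hC$ does not depend on
the unimodular coordinates.
\item The \emph{Blaschke metric} $-D^2U/U$ is projectively invariant and has
volume density $U^{-n-1}$. It is the hyperbolic metric if $\C$ is an ellipsoid.
Its Ricci curvature is at least $-(n-1)$ (Calabi \cite{Ca}).
\item If $N^*$ is the function attached to $\hC^*$, then $dN_x\in\hC^*$ and
$N^*(dN_x)=1$ for all $x\in\hC$ (Calabi \cite{Ca}, Gigena \cite{Gi}). The
constant is $1$ because the equation reads $\det D^2(N^2/2)=(-1)^n$, a form
preserved by the Legendre transformation.
\end{itemize}

The next lemma rests on the link between the Hessian of the polar volume and the
isotropic constant, for which see Klartag \cite{Kl}.

\begin{lema}\label{funk}
If $\C$ is not an ellipsoid, then $\vol(\C-p)^\circ<\omega_nU(p)^{-n-1}$ for all
$p\in\C$.
\end{lema}

\begin{proof}
Define $W>0$ on $\C$ by $\vol(\C-p)^\circ=\omega_nW(p)^{-n-1}$. Fix a point of
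$\C$ and take it as the origin. With $L=\C^\circ$ we have
\[
W(p)^{-n-1}=\frac1{\omega_n}\int_L(1-\langle p,y\rangle)^{-n-1}dy .
\]
Differentiating twice at $p=0$ gives $-D^2W=(n+2)\,W\Cov(L)$, where $\Cov(L)$ is
the covariance matrix of the uniform probability on $L$. We claim that
\[
\det\bigl((n+2)\Cov(L)\bigr)>(\vol L/\omega_n)^2 .
\]
Indeed, after an affine map, $L$ has centroid $0$ and the same covariance
$I/(n+2)$ as $\B$. Among convex bodies of given volume, the centred ball alone
minimizes $\int|y|^2dy$. As $L$ is not an ellipsoid, it follows that
$\vol L<\omega_n$, which is the claim. Consequently, at every point of $\C$,
\[
\det(-D^2W)>W^n\,W^{-2n-2}=W^{-n-2}.
\]

Suppose that $U\geq W$ somewhere. Since $U$ vanishes on $\partial\C$ and $W>0$,
the function $U-W$ attains a non-negative maximum in $\C$. At that point
$-D^2U\geq-D^2W>0$, so
\[
U^{-n-2}=\det(-D^2U)\geq\det(-D^2W)>W^{-n-2}\geq U^{-n-2}.
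\]
This is absurd. Hence $U<W$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume}]
(i) By homogeneity it suffices to show that $H(x)>1$ when $N(x)=1$. Let
$\xi=dN_x$, so that $\xi(x)=1$ and $N^*(\xi)=1$, and let $K=K(x,\xi)$. Apply
Lemma~\ref{funk} at the origin of the domain $-K^\circ$, which represents $\C^*$.
It gives $\vol K<\omega_nN^*(\xi)^{-n-1}=\omega_n$. So $H(x)>1$ by
Proposition~\ref{point}(i).

(ii) Passing to double covers, we may assume that $M$ and $M_0$ are oriented. Let
$\vol_{\mathrm{Bl}}$ denote the Blaschke volume. We have
\begin{equation}\label{bcg}
\vol_{\mathrm{Bl}}(M)\geq\vol(M_0).
\end{equation}
For $n=2$ this follows from the Gauss--Bonnet formula, since the curvature is at
least $-1$. For $n\geq3$, Besson, Courtois and Gallot \cite{BCG} proved that every
Riemannian metric on $M$ with volume entropy $E$ satisfies
$E^n\vol(M)\geq(n-1)^n\vol(M_0)$. For the Blaschke metric, the Ricci bound and
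Bishop's inequality give $E\leq n-1$, whence~\eqref{bcg}.

If $\C$ is not an ellipsoid, (i) and~\eqref{bcg} give $\mu_\C(M)>\vol(M_0)$. If it
is one, then $M$ is hyperbolic, and it has the same volume as $M_0$ by
Gauss--Bonnet or Mostow rigidity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}(iii)]
Let $M=\C/\Gamma$, which we may assume oriented, and let $\|M\|$ be its simplicial
volume. Under either hypothesis,
\begin{equation}\label{simplicial}
\vol_{\mathrm{Bl}}(M)\geq v_n\|M\| .
\end{equation}
In the hyperbolic case this follows from~\eqref{bcg} and the Gromov--Thurston
formula $\vol(M_0)=v_n\|M_0\|$ \cite{Gr}. In dimension $3$, Perelman's work shows
that every metric of scalar curvature at least $-6$ on a closed oriented manifold
has volume at least $v_3\|M\|$; see \cite[\S93]{KL} and \cite{AST}.

We may assume $V(\C)<\infty$. Let $V_{\mathrm{Bl}}$ be the supremum of the
Blaschke volumes of the simplices with vertices in $\C$. By
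Theorem~\ref{volume}(i) and the compactness of $M$, we have
$V(\C)\geq(1+\kappa)V_{\mathrm{Bl}}$ for some $\kappa>0$.

We now straighten, as in \cite{Gr,Ta}. Replace each singular simplex of $\C$ by
$t\mapsto[\sum t_ix_i]$, where the $x_i$ are the lifts of its vertices to
$\{N=1\}$. This defines a $\Gamma$-equivariant chain map homotopic to the
identity, and each straight simplex is embedded or degenerate. Integrating the
Blaschke volume form over straightened fundamental cycles gives
$\vol_{\mathrm{Bl}}(M)\leq V_{\mathrm{Bl}}\|M\|$. Hence $\|M\|>0$, and
$V_{\mathrm{Bl}}\geq v_n$ by~\eqref{simplicial}.
\end{proof}

\subsection{The case of domains close to an ellipsoid}

As in \cite{CVV}, we compare $\C$ with an outer ellipsoid. The vertices of a
regular simplex must now be moved inwards to reach $\overline\C$, and we have to
show that for some simplex this costs less than the gain in
Proposition~\ref{ball}.

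Let $S=\partial\B$, and let $\sigma_0$ be a regular ideal simplex of $\B$ centred
at $0$, with vertices $u_0,\dots,u_n$. The group $G=\SO_0(n,1)$ acts projectively
on $\overline\B$. It acts on the right on functions on $S$ by
\[
\varphi^g(u)=J_g(u)^2\varphi(g\cdot u),
\]
and on measures by weak continuity. Let $\U=\{g\in G:|g\cdot0|<1/(2n)\}$. This set
is open, relatively compact, and invariant on both sides under $\SO(n)$. Since
$\sigma_0$ has inradius $1/n$, we have $0\in g\sigma_0$ for $g\in\U$. Finally, let
$w$ be the restriction of $w_{\sigma_0}$ to $S$, and put
\[
c=\frac1{n+1}\int_Sw,\qquad
\Lambda(\varphi)=\int_S\varphi\,w-c\sum_{i=0}^n\varphi(u_i).
\]
The next two lemmas are proved in the appendix.

\begin{lema}\label{variation}
\begin{enumerate}
\item For $g\in G$ and every positive measure $\nu$ on $S$, we have
$\int w_{g\sigma_0}\,d\nu=\int w\,d\nu^g$.
\item If $n\geq4$, then $c<\infty$. As $d_0,\dots,d_n\to0^+$, the simplex with
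vertices $(1-d_i)\,g\cdot u_i$ has hyperbolic volume
\[
v_n-c\sum J_g(u_i)^2d_i+o\Bigl(\sum d_i\Bigr),
\]
uniformly in $g\in\U$.
\item If $n=3$, then $\mu_\B((1-d)\sigma_0)=v_3-O(d\log(1/d))$ as $d\to0^+$.
\end{enumerate}
\end{lema}

\begin{lema}\label{harmonic}
Let $n\geq4$.
\begin{enumerate}
\item If $Q$ is a polynomial of degree at most $2$, then $\Lambda(Q^g)=0$ for all
$g\in G$.
\item If $Y$ is a spherical harmonic of degree at least $3$ and $\Lambda(Y^g)=0$
for all $g\in\U$, then $Y=0$.
\end{enumerate}
\end{lema}

\begin{proof}[Proof of Theorem~\ref{large}(i)]
Suppose that no $\e_n$ exists. Then there are domains $\C_m\to\B$, none of them an
ellipsoid, with $V(\C_m)\leq v_n$. Their circumscribed ellipsoids of least volume
tend to $\B$. After affine maps we may assume that these ellipsoids equal $\B$,
and still $\C_m\to\B$. Write the radial function of $\C_m$ as $1-d_m$. Then
$d_m\geq0$ tends to $0$ uniformly, and $\delta_m=\int_Sd_m>0$. Along a
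subsequence, $f_m=d_m/\delta_m$ converges weakly to a probability measure $\nu$ on
$S$.

\smallskip\noindent\textbf{Step 1: an inequality for $\nu$.}
For $g\in\U$ let $T$ be the ideal simplex of $\C_m$ with vertices
$(1-d_m(g\cdot u_i))\,g\cdot u_i$. Fix $r<1$. For large $m$, $T$ contains the
homothetic simplex $r(g\sigma_0)$. The function $w_{r(g\sigma_0)}(y)$ is uniformly
continuous in $(g,y)\in\U\times\overline\B$. Hence, in polar coordinates,
\[
\int_{\B\setminus\C_m}w_T\geq
\delta_m\Bigl(\int_Sw_{r(g\sigma_0)}\,d\nu-o(1)\Bigr).
\]
Since $\mu_{\C_m}(T)\leq v_n$, Proposition~\ref{ball} and
Lemma~\ref{variation}(ii) give
\begin{equation}\label{limit}
\int_Sw_{r(g\sigma_0)}\,d\nu\leq(c+o(1))\sum_{i=0}^nf_m^g(u_i)+o(1)
\end{equation}
as $m\to\infty$, uniformly in $g\in\U$. As $r\to1$, the left-hand side increases
to $\int w\,d\nu^g$ by Lemma~\ref{variation}(i).

\smallskip\noindent\textbf{Step 2: $\nu$ has a quadratic density.}
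For a smooth function $\theta$ on $\SO(n)$ and a measure $\lambda$ on $S$, let
$\lambda*\theta=\int\theta(k)\lambda^k\,dk$. This is a smooth function on $S$, and
its value at a point depends weakly continuously on $\lambda$.

Fix $\gamma\in\U$ and $\theta\geq0$. Integrate~\eqref{limit} with $g=\gamma k$
against $\theta(k)\,dk$, then let $m\to\infty$ and $r\to1$. We get
$\Lambda(\nu^\gamma*\theta)\leq0$. On the other hand $\nu^\gamma*1$ is constant,
so $\Lambda(\nu^\gamma*1)=0$. Applying the inequality to $\max|\theta|\pm\theta$,
we conclude that
\[
\Lambda(\nu^\gamma*\theta)=0\qquad
\text{for all $\gamma\in\U$ and all smooth $\theta$.}
\]
The component of degree $l$ of $\nu$ in spherical harmonics is
$Y_l=\nu*\theta_l$, where $\theta_l$ is a multiple of a character of $\SO(n)$.
Therefore
\[
\Lambda(Y_l^\gamma*\theta)=\int\theta_l(k)\,\Lambda(\nu^{k\gamma}*\theta)\,dk=0 .
\]
Letting $\theta$ tend to the Dirac mass at the identity gives
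$\Lambda(Y_l^\gamma)=0$. By Lemma~\ref{harmonic}(ii), $Y_l=0$ for $l\geq3$. So
$\nu=Q\,du$, where $Q$ is a polynomial of degree at most $2$ with $\int_SQ=1$.

\smallskip\noindent\textbf{Step 3: a vertex at a contact point.}
By John's theorem \cite{Jo}, the set $\partial\C_m\cap S$ carries a probability
measure with mean $0$ and covariance $I/n$. The mean of $Q$ for this measure is
its mean on $S$, a positive number independent of $m$. So $Q$ is at least this
number at some point of $\partial\C_m\cap S$. Passing to a subsequence and
applying a convergent sequence of rotations, we may assume that
\[
d_m(u_0)=0\ \text{ for all }m,\qquad Q(u_0)>0 .
\]

Let $P\subset G$ be the stabilizer of $u_0$, and let $\lambda$ be a smooth
probability measure on $P$ with compact support in $P\cap\U$. For $g\in P$ we have
$f_m^g(u_0)=0$. The group $P$ is transitive on $S\setminus\{u_0\}$, so for
$i\geq1$ the map $g\mapsto g\cdot u_i$ is a submersion. Hence
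$\int f_m^g(u_i)\,d\lambda(g)$ is the integral of $f_m$ against a fixed smooth
function, and it tends to $\int Q^g(u_i)\,d\lambda(g)$.
Integrating~\eqref{limit} against $\lambda$ and passing to the limit, we obtain
\[
\int_P\Bigl(\int_SQ^gw-c\sum_{i\geq1}Q^g(u_i)\Bigr)d\lambda(g)\leq0 .
\]
By Lemma~\ref{harmonic}(i), the integrand equals $cJ_g(u_0)^2Q(u_0)>0$. This
contradiction proves that $\e_n$ exists.

\smallskip
It remains to justify the last sentence of (i). By a point of positive curvature
we mean a point near which $\partial\C$ has an equation $y=|z|^2+o(|z|^2)$ in
suitable affine coordinates $(z,y)\in\R^{n-1}\times\R$. As $s\to0$, the images of
$\C$ under $(z,y)\mapsto(z/s,y/s^2)$ converge locally to $\{y>|z|^2\}$. The cones
over them converge to the cone over this set, which is a Lorentz cone. So $\C$ has
projective images arbitrarily close to $\B$. If $\partial\C$ is $C^{1,1}$, its
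Gauss map is Lipschitz and onto. It therefore has an invertible differential at
some point, and this is a point of positive curvature.
\end{proof}

In dimension $3$ the constant $c$ is infinite. We use instead an outer ellipsoid
that almost touches $\C$ at the vertices of a regular simplex.

\begin{proof}[Proof of Theorem~\ref{large}(ii)]
Take a component of the non-empty open set of $\partial\C$ where the Gauss
curvature is positive. If the affine cubic form vanished on it, the component
would lie in a non-degenerate quadric, by the theorem of Maschke, Pick and Berwald
\cite{NS}. It would then be closed in $\partial\C$, and $\C$ would be an
ellipsoid. So there is a point of positive curvature where the cubic form is not
zero. In suitable affine coordinates $(z,y)\in\mathbb C\times\R$, the boundary
near this point is
\[
y=|z|^2-2\RE z^3+O(|z|^4).
\]
There is a constant $C\geq2$ such that $|z|^2-y\leq Cy^{3/2}$ on all of
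$\overline\C$.

For small $s>0$, let $\C_s$ be the image of $\C$ under
$(z,y)\mapsto(z/s,y/s^2)$, and let
\[
q_s=y-|z|^2+s(y^2+|z|^2).
\]
On $\partial\C_s\cap\{y\geq C^2\}$ we have $q_s\geq s(y^2-Cy^{3/2})\geq0$. The
rest of $\partial\C_s$ stays bounded. There $y=|z|^2-2s\RE z^3+O(s^2)$, so
\begin{equation}\label{contact}
q_s=s\,|z^2-\bar z|^2+O(s^2).
\end{equation}
Hence, for a suitable constant $C'$, the domain $\C_s$ lies in the component $E_s$
of $\{q_s+C's^2>0\}$ that contains the positive $y$-axis. This component is the
convex side of one sheet of a hyperboloid, so it is projectively a ball.

The zeros of $z^2-\bar z$ are $0$ and the cube roots of unity. On the paraboloid
$y=|z|^2$ they are the vertices of a regular ideal simplex. Choose projective maps
$\Phi_s=\Phi_0+O(s)$ with $\Phi_s(E_s)=\B$, such that $\Phi_0$ sends these four
points to $u_0,\dots,u_3$. Write the radial function of $\Phi_s(\C_s)\subset\B$ as
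$1-d$. On bounded parts of $\partial\C_s$, the function $d$ is comparable to
$q_s+C's^2$.

The boundary point in the direction $u_i$ has its $z$-coordinate within $O(s)$ of
a zero of $z^2-\bar z$. So~\eqref{contact} gives $d(u_i)=O(s^2)$, and
$\Phi_s(\C_s)$ contains a simplex $T=(1-O(s^2))\sigma_0$. By~\eqref{contact}
again, $d$ is at least a positive multiple of $s$ on a fixed open subset of $S$.
Since $w_T$ is bounded below on $\B$, Proposition~\ref{ball} and
Lemma~\ref{variation}(iii) give
\[
V(\C)\geq v_3-O\bigl(s^2\log(1/s)\bigr)+\kappa s
\]
with $\kappa>0$ independent of $s$. For small $s$ this exceeds $v_3$.
\end{proof}

\begin{rem}[The remaining question]
Is $V(\C)>v_n$ for every convex domain of dimension $n\geq3$ that is not an
ellipsoid? We leave this open. For $n\geq4$, a counterexample would have zero
Gauss curvature almost everywhere by Theorem~\ref{large}(i), and its dual would
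not be a counterexample, by~\eqref{product}.

The inequality does hold up to an absolute constant. Proposition~\ref{point}(i)
gives $h_\C\geq\omega_n/\vol\C$. By Macbeath's theorem \cite{Ma}, $\overline\C$
contains a simplex occupying at least the fraction $\vol(\sigma_0)/\omega_n$ of
its volume. Thus, for every $\C$,
\[
V(\C)\geq\vol(\sigma_0)=\frac{(n+1)^{(n+1)/2}}{n^{n/2}\,n!}
=\bigl(e^{-1/2}+o(1)\bigr)v_n\qquad(n\to\infty),
\]
because $v_n\sim e\sqrt n/n!$ \cite{HM}.
\end{rem}

\appendix
\section{Technical lemmas for Theorem~\ref{large}}

\begin{proof}[Proof of Lemma~\ref{variation}]
(i) The Jacobian of $g$ is $J_g^{-n-1}$ on $\B$ and $J_g^{1-n}$ on $S$. Moreover
\[
1-\langle g\cdot p,g\cdot u\rangle
=\frac{1-\langle p,u\rangle}{J_g(p)J_g(u)} .
\]
Hence $w_{g\sigma_0}(g\cdot u)=J_g(u)^{n+1}w(u)$, and (i) follows by changing
variables on $S$.

(ii) For points $x_i\in\overline\B$ close to the $u_i$, the hyperbolic volume of
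the simplex that they span is
\[
F(x_0,\dots,x_n)=\bigl|\det\bigl((1,x_0),\dots,(1,x_n)\bigr)\bigr|
\int_\Delta\Bigl(1-\Bigl|\sum t_ix_i\Bigr|^2\Bigr)^{-(n+1)/2}dt .
\]
For some $\kappa>0$ we have
\begin{equation}\label{cusp}
\begin{aligned}
1-\Bigl|\sum t_ix_i\Bigr|^2
&=\sum t_i(1-|x_i|^2)+\sum_{i<k}t_it_k|x_i-x_k|^2\\
&\geq\min_i(1-|x_i|^2)+\kappa\bigl(1-\max_it_i\bigr).
\end{aligned}
\end{equation}
The first derivatives of the integrand are thus dominated by a multiple of
$(1-\max t_i)^{-(n+3)/2}$. This is integrable on $\Delta$ when $n\geq4$. So $F$ is
$C^1$ up to the boundary.

By the symmetries of $\sigma_0$, the gradient of $F$ in $x_i$ at
$(u_0,\dots,u_n)$ is $c'u_i$, with $c'$ independent of $i$.
Differentiating~\eqref{kernel} at $R=1$ and integrating over $p\in\sigma_0$ gives
\[
\int_Sw=\frac{d}{dR}\Big|_{R=1}\mu_\B(R\sigma_0)=(n+1)c' .
\]
So $c=c'<\infty$.

Now take $x_i=g^{-1}\cdot\bigl((1-d_i)\,g\cdot u_i\bigr)$. Uniformly in $g\in\U$,
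we have $|x_i-u_i|=O(d_i)$. Since $g$ preserves the Lorentz form, we also have
$1-|x_i|^2=2J_g(u_i)^2d_i+O(d_i^2)$. Therefore
$\langle x_i-u_i,u_i\rangle=-J_g(u_i)^2d_i+O(d_i^2)$, and (ii) follows from the
invariance of the hyperbolic volume.

(iii) For $n=3$, \eqref{cusp} bounds the derivative of $\mu_\B(R\sigma_0)$ by a
multiple of $\int_0^1t^2(1-R+t)^{-3}dt$. This integral is $O(|\log(1-R)|)$ as
$R\to1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{harmonic}]
(i) The restrictions to $S$ of the polynomials of degree at most $2$ are the
functions $u\mapsto q(1,u)$, with $q$ a quadratic form on $\R^{n+1}$. They form a
$G$-invariant space. The functional $\Lambda$ is invariant under the symmetry
group of $\sigma_0$, and the only invariants of that group in this space are the
constants. Since $\Lambda(1)=0$, the functional vanishes on the whole space.

(ii) Let $\mathcal N$ be the space of polynomial functions $\varphi$ on $S$ with
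$\Lambda(\varphi^g)=0$ for all $g\in\U$. It is invariant under $\SO(n)$, so it is
a sum of some of the spaces $\mathcal H_l$ of spherical harmonics. Since $\U$ is
open, it is also invariant under the Lie algebra of $G$.

Let $Y$ be a homogeneous harmonic polynomial of degree $l$, and let $g_t$ be the
boost in the direction $a\in\R^n$. Then
\[
\frac d{dt}\Big|_{t=0}Y^{g_t}=(2-l)\langle a,u\rangle Y+\partial_aY
=(2-l)Y^++\frac{l+n}{2l+n-2}\,\partial_aY ,
\]
where
\[
Y^+=\langle a,x\rangle Y-\frac{|x|^2\,\partial_aY}{2l+n-2}
\]
is harmonic of degree $l+1$. If $a\neq0$ and $Y\neq0$, then $Y^+\neq0$, because
the irreducible polynomial $|x|^2$ divides neither $\langle a,x\rangle$ nor $Y$.

So if $\mathcal N$ contains $\mathcal H_l$, it contains $\mathcal H_{l-1}$ when
$l\geq1$, and $\mathcal H_{l+1}$ when $l\geq3$. If it contained some
$\mathcal H_l$ with $l\geq3$, it would contain all polynomials. The measures
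$w\,du$ and $c\sum\delta_{u_i}$ would then be equal, which is absurd.
\end{proof}

\end{document}
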